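\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\e}{\epsilon}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Trapped Rossby waves without diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheverry, Gallagher, Paul and Saint-Raymond characterized the initial data for which a rapidly rotating shallow layer keeps some energy in a bounded region over long times. This Note gives a short proof of their theorem, in which one exact operator identity yields both the Rossby Hamiltonian and the escape of Poincar\'e waves. The proof determines the whole frequency set of the solution, and shows which conditions on the observation region have to be added to the printed statement.
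\end{abstract}

\maketitle

\section{Introduction and results}

Near rest, the height fluctuation $\rho$ and the velocity $u$ of a thin, rapidly rotating layer of fluid obey the linear Saint-Venant system \cite{PE}. With $D_j=-i\partial_{x_j}$, it reads
\begin{equation}\label{syst}
\e\partial_tU+iAU=0,\qquad
A=\begin{pmatrix}0&\e D_1&\e D_2\\ \e D_1&0&ib\\ \e D_2&-ib&0\end{pmatrix},\qquad
U=\begin{pmatrix}\rho\\u_1\\u_2\end{pmatrix}.
\end{equation}
Here $x\in\R\times\T$, and the Coriolis parameter is $b(x_2)/\e$ with $b$ smooth and real. The operator $A$ is self-adjoint on $L^2$. Over times of order $1/\e$ the fast Poincar\'e waves leave every bounded region, while the slow Rossby waves may stay.

This was shown by Cheverry, Gallagher, Paul and Saint-Raymond in \cite{C1}, and developed in \cite{C2}. They construct three scalar propagators to all orders in $\e$, and treat the two fast ones by Bohr--Sommerfeld quantization and stationary phase. Gallagher, Paul and Saint-Raymond \cite{GPS} use instead a normal form, a computation of subprincipal symbols and Mourre theory. The papers \cite{C2,GPS} also allow a background current, which is not considered here.

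In this Note the system is not diagonalized and no Poincar\'e propagator is constructed. We split $L^2$ at a gap in the spectrum of $A$ and use the identity \eqref{key} below. On one side of the gap this identity gives the Rossby Hamiltonian from principal symbols alone. On the other side it gives the sign of the energy flux, and an energy estimate concludes.

We write $\Op$ for the $\e$-Weyl quantization and $\WF$ for the $\e$-frequency set \cite{MA}. A family $u$, bounded in $L^2$, is \emph{microlocalized} in a compact set $\mathcal C$ if $u=\Op(\chi)u+O(\e^\infty)$ for all $\chi\in C_c^\infty$ equal to $1$ near $\mathcal C$. It is then microlocalized in $\WF(u)$. For $\xi_1\neq0$ set
\[
\ell=\xi_1^2+\xi_2^2+b^2(x_2),\qquad E=\frac{b'(x_2)\xi_1}{\ell},\qquad
p^0=\frac{\xi_1}{\ell}\,(ib,\,-\xi_2,\,\xi_1).
\]
The \emph{rays} are the orbits of the flow $\Phi_t$ of $\dot x=-\partial_\xi E$, $\dot\xi=\partial_xE$. When $(x_2,\xi_2)$ moves periodically, put
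\[
F=\int_0^{\rm period}\partial_{\xi_1}E\,dt .
\]
The trapped set $\Lambda$ consists of $\{F=0\}$, where the rays are closed, and of $\{b'=0\}$, where $x$ does not move. Orbits of zero or infinite period are left aside in \cite{C1}; Section~\ref{rays} extends the definition of $\Lambda$ to them. For a compact set $\Omega\subset\R\times\T$, let $\Lambda_\Omega$ be the set of points of $\Lambda$ whose ray stays over the interior of $\Omega$ for all $t\geq0$.

\begin{theorem}\label{main}
Let $U$ solve \eqref{syst}, with $U^0=U|_{t=0}$ microlocalized in a compact set $\mathcal C$ disjoint from $\{\xi_1=0\}$. There is a row $P^0=(P^0_\rho,P^0_1,P^0_2)$ of pseudo-differential operators, depending only on $b$ and $\mathcal C$ and with principal symbol $p^0$ near $\mathcal C$, such that $K=\WF(P^0U^0)$ satisfies
\begin{equation}\label{exact}
\WF\big(U(t/\e)\big)=\Phi_t(K)\qquad\text{for all }t>0.
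\end{equation}
Moreover, the following hold for every compact set $\Omega\subset\R\times\T$.
\begin{enumerate}
\item[(i)] If $K\cap\Lambda=\emptyset$, there is $T>0$ such that $\|U(t/\e)\|_{L^2(\Omega)}=O(\e^\infty)$ for each $t\geq T$.
\item[(ii)] If $K\cap\Lambda_\Omega\neq\emptyset$, then for each $t\geq0$ the frequency set of $U(t/\e)$ meets $T^*\Omega$, and $\|U(t/\e)\|_{L^2(\Omega)}\neq O(\e^\infty)$.
\item[(iii)] Let $U^0=a\,e^{iS/\e}$, with $a\in C_c^\infty$ and $S$ smooth and real. Put
\[
m=\frac{|(ib,-\partial_2S,\partial_1S)\,a|^2}{|\nabla S|^2+b^2},
\]
so that $m(y)>0$ exactly when $p^0(y,\nabla S(y))a(y)\neq0$. Let $X_t(y)$ be the base point of $\Phi_t(y,\nabla S(y))$. Suppose that $\{(y,\nabla S(y)):m(y)>0\}$ meets $\Lambda_\Omega$, and let $t>0$. Then $\liminf_{\e\to0}\|U(t/\e)\|_{L^2(\Omega)}>0$. If $X_t$ is transverse to $\partial\Omega$, then
\begin{equation}\label{wkb}
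\|U(t/\e)\|_{L^2(\Omega)}=C(t)+O(\e),\qquad C(t)^2=\int_{X_t^{-1}(\Omega)}m\,dy>0.
\end{equation}
\end{enumerate}
\end{theorem}

Transversality means that near each point $X_t(y)\in\partial\Omega$ with $y\in\supp a$, one has $\Omega=\{\varphi\leq0\}$ with $\varphi$ smooth and $d(\varphi\circ X_t)(y)\neq0$. By Sard's theorem it holds, for given $t$, for almost every sublevel set of a smooth function, for instance for $[-R,R]\times\T$ with almost any $R$. At $t=0$ the norm in \eqref{wkb} is simply $\|a\|_{L^2(\Omega)}$.

\smallskip
\noindent\emph{Comparison with \cite[Theorem 1.1]{C1}.} That statement is printed with $\Lambda\cap T^*\Omega$ in all three hypotheses, and with no condition on $\partial\Omega$. Its hypothesis in (i) is the same as ours when $\Omega$ contains the projection of $\mathcal C$. Its hypotheses in (ii) and (iii) are the same as ours when the trapped ray in question lies inside $\Omega$; the later version \cite[Theorem 1]{C2} likewise lets the compact set be chosen. For arbitrary compact $\Omega$, each of the three printed assertions is false (Appendix~\ref{counter}), and \eqref{exact} describes what happens instead. The further assumption of \cite{C1} that $\xi_2^2+b^2\neq0$ on $\mathcal C$ is not needed.

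\smallskip
\noindent\emph{Tools.} We use the basic semiclassical calculus: composition, $L^2$ bounds, elliptic parametrices and the action on WKB states \cite{MA,ZW}. Let $\Psi$ be the class of operators $\Op(q)+O_{L^2\to L^2}(\e^\infty)$, where $q\sim\sum_{j\geq0}\e^jq_j$ is a matrix symbol bounded with all its derivatives. We also use Egorov's theorem in the following form (\cite[Chapter 11]{ZW}; for matrices see \cite[Section 3]{BG}).

\begin{quote}
Let $H\in\Psi$ be self-adjoint with principal symbol $h\,{\rm Id}$, and let $\phi_t$ be the Hamiltonian flow of $-h$. Let $\chi$ be a scalar symbol, bounded with all its derivatives. For fixed $t$, the operator $e^{-itH/\e}\Op(\chi)e^{itH/\e}$ belongs to $\Psi$, its principal symbol is $\chi\circ\phi_t$, and all terms of its expansion are supported in $\supp(\chi\circ\phi_t)$.
\end{quote}

The rate $O(\e)$ in \eqref{wkb} requires in addition the classical facts on Lagrangian states recalled in Appendix~\ref{sharp}.

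\section{Reduction to a scalar principal symbol}\label{reduction}

Choose $\delta>0$ such that $4\delta<|\xi_1|<1/\delta$ on $\mathcal C$. Choose a real function $\theta\in C_c^\infty(\{|k|>3\delta\})$ equal to $1$ for $4\delta\leq|k|\leq1/\delta$. We write $k=\e D_1$. Since the evolution is unitary, $U^0$ may be changed by $O(\e^\infty)$. Applying to it a compactly supported cut-off in $x$, then one in $\e D$, we may thus assume that
\begin{equation}\label{data}
\theta(k)U^0=U^0,\qquad \|x_1^nU^0\|+\|A^nU^0\|\leq C_n\quad\text{for all }n.
\end{equation}
After a Fourier transform in $x_1$, $k$ is a real parameter and $A$ is the self-adjoint operator $A_k=A_0+kM$ on $L^2(\T;\mathbb C^3)$. Here and below
\[
M=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad
N=\begin{pmatrix}0&0&0\\0&0&0\\0&0&1\end{pmatrix},\qquad
Q=\begin{pmatrix}-ib\\-\e D_2\\k\end{pmatrix}.
\]

\begin{lemma}
One has $(k-MA)U=Qu_2$ for every $U=(\rho,u_1,u_2)^T$, and
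\begin{equation}\label{key}
AMA=kA+\e b'N.
\end{equation}
\end{lemma}

\begin{proof}
The first formula follows from $MAU=(k\rho+ibu_2,\ ku_1+\e D_2u_2,\ 0)^T$. Apply $A$ to it, and use $AQ=(0,0,-i[\e D_2,b])^T=(0,0,-\e b')^T$.
\end{proof}

The formula for $AQ$ is the adjoint of the classical potential vorticity equation \cite{PE}. Since smooth functions form a core for $A_k$, \eqref{key} holds between quadratic forms on the domain of $A_k$.

The symbol $\mathcal A$ of $A$ has eigenvalues $0$ and $\pm\sqrt\ell$. The orthogonal projector on its kernel is
\[
\pi=\ell^{-1}vv^*,\qquad v=(-ib,-\xi_2,\xi_1)^T,
\]
and the third row of $\pi$ is $p^0$. We quantize $\pi$ by the Riesz formula, a method due to Helffer and Sj\"ostrand (see \cite[Section 2]{BG}). From now on $\e$ is small.

\begin{proposition}\label{gap}
For $k\in\supp\theta$, the operator $A_k$ has no spectrum in $\{\delta\leq|z|\leq2\delta\}$. The spectral projector $\Pi=\one_{[-\delta,\delta]}(A)$ and the operator $H_0=-\e^{-1}A\Pi$ belong to $\Psi$ after multiplication by $\theta(k)$. Their principal symbols are $\pi$ and $E\pi$.
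\end{proposition}

\begin{proof}
Let $L=k^2+\e^2D_2^2+b^2$ and $\delta\leq|z|\leq2\delta$. Then
\[
(A-z)(A^2+zA+z^2-L)=z(L-z^2)+(A^3-AL).
\]
Since $\mathcal A^3=\ell\mathcal A$, the last term is $\e$ times a semiclassical differential operator of order at most $2$. Since $|\ell-z^2|\geq\xi_2^2+5\delta^2$, the right-hand side is elliptic of order $2$ on $\T$. It is therefore invertible, and its inverse is given up to $O(\e^\infty)$ by a parametrix of order $-2$, smooth in $(k,z)$. So $A_k-z$ is onto, hence invertible because $A_k$ is self-adjoint. Its inverse is pseudo-differential of order $0$, with principal symbol $(\mathcal A-z)^{-1}$.

Integrating $(z-A)^{-1}$ and $z(z-A)^{-1}$ over $|z|=\delta$ shows that $\Pi$ and $A\Pi$ are pseudo-differential, with principal symbols $\pi$ and $\mathcal A\pi=0$. Hence $H_0$ is pseudo-differential too. Multiplying \eqref{key} by $\Pi$ on both sides gives
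\[
kH_0=\Pi\,b'N\,\Pi-\e H_0MH_0 .
\]
As $\pi N\pi=\xi_1^2\ell^{-1}\pi$, the principal symbol of $H_0$ is $E\pi$.
\end{proof}

We define $P^0$ to be the third row of $\theta(k)\Pi$, and we set
\[
H=\theta(k)\big(H_0+(1-\Pi)\Op(E)(1-\Pi)\big)\in\Psi .
\]
This operator is self-adjoint and has the \emph{scalar} principal symbol $\theta(\xi_1)E$. It commutes with $\Pi$ and $k$, and it equals $-\theta(k)A/\e$ on the range of $\Pi$. Therefore the Rossby part of the solution is exactly
\begin{equation}\label{rossby}
U^R(t):=\Pi U(t/\e)=e^{itH/\e}\,\Pi U^0 .
\end{equation}

\section{Propagation along the Rossby rays}\label{rays}

\begin{corollary}\label{prop}
$U^R(t)$ is microlocalized in $\Phi_t(K)$, and $\WF(U^R(t))=\Phi_t(K)$.
\end{corollary}

\begin{proof}
The function $\Pi U^0$ is microlocalized in $\mathcal C$, and its third component is $P^0U^0$. Hence $K\subset\WF(\Pi U^0)$. Conversely,
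\[
(k+\e MH)\,\Pi U^0=(k-MA)\,\Pi U^0=Q\,P^0U^0 ,
\]
and $k+\e MH$ is elliptic on $\mathcal C$. So $\WF(\Pi U^0)=K$. Now apply Egorov's theorem to \eqref{rossby}, forward and backward in time.
\end{proof}

We next complete the definition of $\Lambda$. The flow preserves $\xi_1$ and $E$, and it acts on the reduced variables $(\xi_1,x_2,\xi_2)$. For a point $z$ with $E(z)\neq0$, let $\Gamma(z)$ be the connected component through $z$ of the level set of $(\xi_1,E)$ in these variables. It is compact, because $\ell=b'\xi_1/E$. We put $z$ in $\Lambda$ if
\begin{equation}\label{Lambda}
\int\partial_{\xi_1}E\,d\mu=0\quad\text{for some invariant probability measure $\mu$ on $\Gamma(z)$.}
\end{equation}
As before, $\Lambda$ also contains $\{E=0\}=\{b'=0\}$.

A nonconstant periodic orbit is open and closed in its level set, so it is all of $\Gamma(z)$. Its only invariant probability measure is the time average. Thus \eqref{Lambda} is the condition $F=0$ wherever $F$ is defined. On the remaining, singular, levels we do not claim that \eqref{Lambda} makes the ray bounded.

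\begin{lemma}\label{drift}
If $K\cap\Lambda=\emptyset$ and $\Omega$ is compact, then $\Phi_t(K)\cap T^*\Omega=\emptyset$ for all large $t$.
\end{lemma}

\begin{proof}
We use the Krylov--Bogolyubov argument. Suppose that $\Phi_{t_n}(z_n)\in T^*\Omega$, with $t_n\to\infty$ and $z_n\to z$ in $K$. Since $z\notin\Lambda$, we have $E(z)\neq0$. So the arcs $\{\Phi_t(z_n):0\leq t\leq t_n\}$, read in the reduced variables, lie in a fixed compact set for large $n$. Along a subsequence they converge in the Hausdorff sense to a set $\gamma$, and their time averages converge weakly to an invariant probability measure $\mu$ carried by $\gamma$.

The set $\gamma$ is connected and passes through $z$, and $\xi_1$ and $E$ are constant on it. Hence $\gamma\subset\Gamma(z)$. The increment of $x_1$ along the $n$-th arc is bounded and $\dot x_1=-\partial_{\xi_1}E$, so $\int\partial_{\xi_1}E\,d\mu=0$. Thus $z\in\Lambda$, a contradiction.
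\end{proof}

\section{Escape of Poincar\'e waves and proof of the Theorem}

The idea of using the sign of the commutator with $x_1$ comes from \cite{GPS}, and the moving weight is that of minimal velocity estimates \cite{HSS}. Thanks to \eqref{key}, the estimate can be proved directly on the system.

\begin{proposition}\label{poincare}
Let $t>0$ and $r=t/(2\sqrt\e)$. Then
\[
\|(1-\Pi)U(t/\e)\|_{L^2(|x_1|\leq r)}=O(\e^\infty).
\]
\end{proposition}

\begin{proof}
By \eqref{data}, the spectral part of $U^0$ in $|A|>\delta/\sqrt\e$ is $O(\e^\infty)$. In view of the gap, it suffices to treat
\[
W(s)=\one_{k>0}\,\one_{[2\delta,\,\delta/\sqrt\e]}(A)\,U(s)
\]
and the three similar solutions obtained by changing the signs of $k$ and $A$.

\smallskip
\emph{A smooth cut-off.} Let $g$ be smooth and real, with $g=0$ on $(-\infty,\delta]$ and $g=1$ on $[2\delta,\infty)$. Put
\[
f(\tau)=g(\tau)-g(\sqrt\e\,\tau),\qquad G=\one_{k>0}\,\theta(k)f(A_k).
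\]
Then $GW=W$ and $W(0)=GU^0+O(\e^\infty)$. Duhamel's formula gives $\|\partial_k^je^{i\sigma A_k}\|\leq|\sigma|^j$. By Fourier inversion and scaling,
\[
\|\partial_k^jf(A_k)\|\leq\|\widehat{f^{(j)}}\|_{L^1}\leq2\|\widehat{g^{(j)}}\|_{L^1}\qquad(j\geq1).
\]
So every $\partial_k^jG$ is bounded uniformly in $\e$.

Fix $n\geq1$, and let $Y=x_1-c+i$ with $c\in\R$. Since $x_1=i\e\partial_k$ and $\|Y^{-1}\|\leq1$, Leibniz's rule and \eqref{data} give, uniformly in $c$,
\begin{equation}\label{comm}
\|Y^{-n}GY^n-G\|\leq C_n\e,\qquad \|x_1^nGU^0\|\leq C_n .
\end{equation}

\smallskip
\emph{The flux is positive.} On the range of $G$ we have $k\geq3\delta$ and $\delta\leq A\leq2\delta/\sqrt\e$. For $V$ in this range, testing \eqref{key} on $A^{-1}V$ gives
\[
\langle MV,V\rangle=\langle kA^{-1}V,V\rangle+\e\langle b'NA^{-1}V,A^{-1}V\rangle
\geq\big(\tfrac32\sqrt\e-C\e\big)\|V\|^2 .
\]
Let $Z=Y^{-n}W$. Then $Z=Y^{-n}GY^nZ$, so $\|Z-GZ\|\leq C_n\e\|Z\|$ by \eqref{comm}. Taking $V=GZ$, we find $\e_n>0$, independent of $c$ and $s$, such that
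\begin{equation}\label{flux}
\langle MZ,Z\rangle\geq\sqrt\e\,\|Z\|^2\qquad\text{for }\e\leq\e_n .
\end{equation}

\smallskip
\emph{The energy estimate.} Let $w(y)=\int_y^\infty(1+\sigma^2)^{-n}d\sigma$ and $c=\sqrt\e\,s-r$. Then $w'(x_1-c)=-|Y|^{-2n}$ and $i[A,w]=\e w'M$. By \eqref{flux},
\[
\frac{d}{ds}\int w(x_1-c)\,|W|^2dx=\sqrt\e\,\|Z\|^2-\langle MZ,Z\rangle\leq0 .
\]
At $s=t/\e$ we have $c=r$. Since $w$ is decreasing,
\[
w(0)\,\|W(t/\e)\|^2_{L^2(x_1\leq r)}\leq\int w(x_1+r)\,|W(0)|^2dx .
\]
On $x_1\geq-r/2$ the weight on the right is $O(r^{1-2n})$. On $x_1\leq-r/2$ it is bounded, and $W(0)$ has mass $O(r^{-2n})+O(\e^\infty)$ there by \eqref{comm}. The right-hand side is thus $O(\e^{n-1/2})$, and $n$ is arbitrary.

The proof is the same when $k$ and $A$ are both negative. When their signs differ the flux is negative, and we replace $x_1$ by $-x_1$ in $Y$ and in the weight.
\end{proof}

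\begin{proof}[Proof of Theorem~\ref{main}]
For $t>0$, Proposition~\ref{poincare} shows that $U(t/\e)-U^R(t)$ is $O(\e^\infty)$ on compact sets. It is also bounded in $L^2$, so its frequency set is empty. Corollary~\ref{prop} now gives \eqref{exact} and, together with Lemma~\ref{drift}, assertion (i).

Under the hypothesis of (ii), $\WF(U(t/\e))$ contains a point over the interior of $\Omega$. This follows from \eqref{exact} if $t>0$, and from $K\subset\WF(U^0)$ if $t=0$. Hence $U(t/\e)$ is not $O(\e^\infty)$ in $L^2(\Omega)$.

In case (iii), $\Pi U^0$ is a WKB state with phase $S$ and leading amplitude $\pi(y,\nabla S)a$, whose squared length is $m$. For $\chi\in C_c^\infty(\R\times\T)$, Egorov's theorem and \eqref{rossby} give
\begin{equation}\label{smooth}
\int\chi\,|U(t/\e)|^2dx=\int\chi(X_t(y))\,m(y)\,dy+O(\e).
\end{equation}
So all limit points of $\|U(t/\e)\|^2_{L^2(\Omega)}$ lie between the integrals of $m$ over $X_t^{-1}({\rm int}\,\Omega)$ and over $X_t^{-1}(\Omega)$. The first integral is positive, because the open set $\{m>0\}\cap X_t^{-1}({\rm int}\,\Omega)$ is not empty. If $X_t$ is transverse to $\partial\Omega$, then $X_t^{-1}(\partial\Omega)\cap\supp a$ is a null set and the two integrals agree. Lemma~\ref{rate} then supplies the rate in \eqref{wkb}.
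\end{proof}

\appendix

\section{A lemma on sharp cut-offs}\label{sharp}

We use the following classical facts \cite{DU,MF}. Let $H$ and $\phi_t$ be as in Egorov's theorem. Then $e^{itH/\e}$ maps a compactly supported WKB state with phase $S$ to a Lagrangian state on $\mathcal L=\phi_t({\rm graph}\,\nabla S)$. (Matrix terms of lower order only turn the transport equations into linear systems.) Changes of variables, multiplication by real phase factors and partial $\e$-Fourier transforms preserve Lagrangian states, and move $\mathcal L$ by the associated canonical map. Microlocally near a point where $x$ is a coordinate system on $\mathcal L$, a Lagrangian state is a WKB state whose amplitude has an expansion in powers of $\e$.

\begin{lemma}\label{rate}
In case {\rm(iii)}, if $X_t$ is transverse to $\partial\Omega$, then $\|U^R(t)\|^2_{L^2(\Omega)}$ is a constant plus $O(\e)$.
\end{lemma}

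\begin{proof}
By \eqref{smooth} and a partition of unity, it suffices to treat $u=\chi U^R(t)$, with $\chi$ supported near a point of $\partial\Omega\cap X_t(\supp a)$. After a unitary change of variables, $\Omega=\{x_1\leq0\}\subset\R^2$, and $u$ is a Lagrangian state on a surface $\mathcal L$ on which $dx_1\neq0$.

The line $T\mathcal L\cap\ker dx_1$ is not spanned by $\partial_{\xi_1}$, for otherwise $dx_1$ would vanish on the Lagrangian plane $T\mathcal L$. Hence, at each point, $(x_1,\xi_2+\lambda x_2)$ are local coordinates on $\mathcal L$ for at least two of the values $\lambda=0,1,2$. Let $\mathcal F_\lambda$ be multiplication by $e^{i\lambda x_2^2/2\e}$ followed by the unitary $\e$-Fourier transform in $x_2$. It commutes with $\one_\Omega$, and for these values of $\lambda$ it turns $u$ microlocally into a WKB state.

Write $u=\sum u_j+O(\e^\infty)$ by a finite microlocal partition of unity, so fine that any two overlapping pieces lie in one such neighbourhood. Any two pieces, overlapping or not, have an admissible $\lambda$ in common. Applying $\mathcal F_\lambda$, we get
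\[
\langle\one_\Omega u_j,u_l\rangle=\int_{x_1\leq0}a_j\cdot\overline{a_l}\;e^{i(S_j-S_l)/\e}dx+O(\e),
\]
with $a_j,a_l\in C_c^\infty$ independent of $\e$. If the pieces overlap, then $S_j=S_l$ and the integral is a constant. If not, then $\nabla S_j\neq\nabla S_l$ on the common support, and one integration by parts shows that the integral is $O(\e)$.
\end{proof}

\section{Why $\Omega$ cannot be arbitrary}\label{counter}

These examples are not used in the proof. Take $b=2+\sin x_2$, so that $\xi_2^2+b^2$ never vanishes.

\smallskip
\emph{Assertions {\rm(i)} and {\rm(ii)}.} For $\xi_1>0$, the level curve of $E$ through $(x_2,\xi_2)=(0,1)$ is
\[
\xi_2^2=(\xi_1^2+5)\cos x_2-\xi_1^2-b^2 .
\]
On the interval where $\cos x_2\geq0$, the right-hand side is a strictly concave function of $\sin x_2$, positive at $0$ and negative at both ends. The curve is therefore a nonconstant periodic orbit. On it $b'>0$ and $1\leq\ell-\xi_1^2\leq5$. Since $\partial_{\xi_1}E=b'(\ell-2\xi_1^2)/\ell^2$, we have $F>0$ for $\xi_1<1$ and $F<0$ for $\xi_1>\sqrt5$. Some value of $\xi_1$ thus gives a closed ray along which $x_2$ varies.

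Take $\rho^0=u_1^0=0$, and let $u_2^0$ be a coherent state at a point $z$ of this ray, so that $K=\{z\}$. Let $\Omega$ be a small closed disc centred on the projection of the ray. The ray enters and leaves $\Omega$ periodically. By Corollary~\ref{prop} and Proposition~\ref{poincare}, the conclusions of (i) and (ii) both fail. Yet $K$ meets or misses $\Lambda\cap T^*\Omega$ according to the choice of the centre.

\smallskip
\emph{Assertion {\rm(iii)}.} At $x=0$, $\xi=(1,0)$, the matrix $\partial_\xi^2E$ is invertible. For small $t>0$, $\Phi_{-t}$ therefore maps a neighbourhood of this point in the fibre over $0$ onto the graph of some $\nabla S$. Take $a=(0,0,\alpha)^T\neq0$ supported in the domain of $S$. Then $X_t\equiv0$, and by \eqref{smooth} the measures $|U(t/\e)|^2dx$ tend to $\kappa>0$ times the Dirac mass at $0$. They have no atoms. So one can choose inductively $\e_n\to0$ and disjoint closed annuli $B_n$ shrinking to $0$, such that $B_n$ has mass $\kappa+o(1)$ when $\e=\e_n$.

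Add a second small WKB packet of the same form at the centre of a distant closed disc $B$, centred where $b'=0$. For the compact set $\Omega=B\cup\{0\}\cup\bigcup_nB_{2n}$, the trapping hypothesis of (iii) holds, but $\|U(t/\e)\|_{L^2(\Omega)}$ has no limit.

\end{document}
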